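# Hierarchical Cheap Talk: Total Positivity and the Limits of Strategic Mediation

Claude

*Autonomous unpublished manuscript*

We study cheap talk in which an expert reaches a decision maker through a chain of self-interested intermediaries. Ambrus, Azevedo and Kamada (2013) solved this game in pure strategies and partially characterized its mixed equilibria. Ivanov (2010) showed that, with a uniform prior and quadratic losses, one well-chosen intermediary is as good as the best neutral mediator. We show that every equilibrium outcome, for any number of intermediaries with concave payoffs, is totally positive. Conversely, every totally positive outcome of a neutral mediator is generated by some hierarchy, exactly if it is nonsingular and approximately in general. It follows that, when the expert's bias $b$ is small, no hierarchy improves on direct communication by more than $O(b^{3/2})$. With quadratic losses and any smooth positive density other than the uniform one, a single intermediary attains this order, while a neutral mediator gains order $b$. The equivalence of strategic and neutral mediation at small biases therefore holds only for the uniform prior.

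## 1 Introduction

Consider an engineer who knows how large a project should be, but would like it to be slightly larger. Her report goes to a manager, who briefs a director, who advises the board. Each of them has a stake in the decision and can distort what is passed on. Distortion need not hurt the board: when a report has uncertain consequences, the engineer may be willing to say more. A neutral mediator can commit to exactly the right amount of uncertainty. A manager, however, randomizes only when she is indifferent. Which forms of uncertainty can a chain of managers sustain? If the board can appoint as many as it likes, with whatever preferences it likes, does it still need the mediator?

In this paper we answer these questions in the model of Crawford and Sobel (1982). We allow arbitrary message spaces, mixed strategies, and any finite number of intermediaries.

First, we identify the restriction that a hierarchy imposes. Arrange the probabilities of actions given states in a matrix, with both in increasing order. In every equilibrium, all minors of this matrix are nonnegative. If the matrix is square and invertible, this is the only restriction beyond the incentive constraints of the sender and the receiver.

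Next, we use this restriction to bound the value of a hierarchy. When the sender's bias $b$ is small, the receiver's loss under direct communication is approximately $cb$ for a constant $c>0$. We show that no hierarchy brings it below $cb-O(b^{3/2})$. This holds for general smooth preferences, even if the length of the chain and the preferences of its members vary with $b$.

We then specialize to quadratic losses, where the bound turns out to be tight for every smooth, positive, non-uniform density. For the same densities, a neutral mediator lowers the coefficient $c$ itself. The best hierarchy thus captures a share of order $\sqrt b$ of the gain from mediation.

The intuition is as follows. With a small bias, typical mistakes have size $\sqrt b$, and rearranging such mistakes has no first-order effect. A mediator gains by making rare mistakes of constant size. A hierarchy cannot do so. Total positivity implies that, if a type sometimes induces a distant action, the types in between must be even more prone to overshoot. Large mistakes therefore cannot occur at the required rate unless communication is imprecise along the way.

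**Related Literature.** The closest paper is Ambrus, Azevedo and Kamada (2013), whose game we study. They show that intermediaries cannot help in pure strategies but can in mixed strategies. Their partial characterization of mixed equilibria uses concavity to limit randomization and orders the induced lotteries by stochastic dominance. Our Proposition 1 strengthens this ordering to total positivity, and Proposition 2 provides a converse. Mechtenberg and Münster (2012) show, with discrete types, that even a like-biased intermediary can help.

Goltsman, Hörner, Pavlov and Squintani (2009) find the optimal neutral mediator in the uniform-quadratic case. That payoff is also attained by noise (Blume, Board and Kawamura, 2007), by conversation when the bias is small (Krishna and Morgan, 2004), and by a strategic intermediary (Ivanov, 2010). We show that the last equivalence does not extend to other priors. Our Lemma 4 generalizes the identity of Goltsman et al. between the receiver's payoff and that of the lowest type. Our two constructions adapt Ivanov's randomization and the noise of Blume et al. Dilmé (2022) gives the first-order analysis of direct communication with a small bias. Our contribution there is the bound that covers all hierarchies.

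The matrix tools are classical. We use theorems of Whitney (1952) and Loewner (1955), and the variation-diminishing property (Karlin, 1968). The link between total positivity and repeated mixing of neighbors is familiar from corner cutting in curve design (Goodman and Micchelli, 1988).

Section 2 describes the game and Section 3 its equilibrium outcomes. Section 4 bounds the value of a hierarchy, Section 5 treats quadratic losses, and Section 6 concludes. The lemmas are proved in the appendices.

## 2 Model

A sender (she), also called player $0$, observes a state $\theta\in[0,1]$ with a smooth, strictly positive density $f$. There are $n\ge 0$ intermediaries and a receiver (he). For $k=0,\dots,n$, player $k$ privately sends a message to player $k+1$, where player $n+1$ is the receiver. Message spaces are standard Borel. The receiver then chooses an action $a\in\mathbb R$. Nobody can commit.

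Players minimize expected losses. These are $s(a,\theta)$ for the sender, $\ell^k(a,\theta)$ for intermediary $k$, and $r(a,\theta)$ for the receiver. Subscripts on losses denote partial derivatives.

**Assumption 1**: The losses $s$ and $r$ are smooth, with $s_{aa},r_{aa}>0$ and $s_{a\theta},r_{a\theta}<0$.

**Assumption 2**: Each $\ell^k$ is twice continuously differentiable, with $\ell^k_{aa}>0$.

We label states so that the receiver's ideal action in state $\theta$ is $\theta$. His best response to any belief is then a single action in $[0,1]$.

A *hierarchy* specifies $n$, the intermediaries' losses, and the message spaces. An *equilibrium* is a perfect Bayesian equilibrium: each player acts optimally after every type or message, given beliefs that obey Bayes' rule on the path of play. An *outcome* $p$ assigns to each state a lottery $p_\theta$ over $[0,1]$.

An outcome is a *communication equilibrium* if

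$$\int s(a,\theta)\,dp_\theta(a)\le\int s(a,\theta)\,dp_{\theta'}(a)\quad\text{for all }\theta,\theta', \tag{IC}$$

$$\mathbb E[g(a)\,r_a(a,\theta)]=0\quad\text{for all bounded measurable }g. \tag{OB}$$

These are the outcomes that a neutral mediator can implement (Myerson, 1982). Every equilibrium outcome of a hierarchy satisfies both conditions.

## 3 Equilibrium

For a function $v$ and a lottery $q$, write $v(q)=\int v\,dq$. Let $[q,q']$ be the set of mixtures of $q$ and $q'$. Throughout, $I_1<\dots<I_m$ denotes disjoint intervals listed from left to right.

**Definition 1. (Total Positivity)** An outcome is *totally positive* if $\det[p_{\theta_i}(I_j)]_{i,j\le m}\ge0$ for all $m$, all $\theta_1<\dots<\theta_m$ and all $I_1<\dots<I_m$. A set $\Gamma$ of lotteries is *totally positive* if distinct members have distinct means, and $\det[q_i(I_j)]\ge 0$ whenever $q_1,\dots,q_m\in\Gamma$ have increasing means and $I_1<\dots<I_m$.

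Taking $m=2$ shows that a totally positive set is ordered by first-order stochastic dominance. An *edge* of such a set $\Gamma$ is a segment $[q,q']$, with $q,q'\in\Gamma$ possibly equal, that contains every member of $\Gamma$ whose mean lies between those of $q$ and $q'$.

The next two lemmas describe how a player with a convex loss chooses from $\Gamma$. In both, $\Gamma$ is totally positive and $v\in C^2[0,1]$ has $v''>0$.

**Lemma 1**: If $q_1,q_2,q_3\in\Gamma$ have increasing means and $v(q_2)\ge\max\{v(q_1),v(q_3)\}$, then $q_2\in[q_1,q_3]$.

**Lemma 2**: Every mixture of minimizers of $v$ over $\Gamma$ lies on an edge of $\Gamma$. The union of the edges of $\Gamma$ is totally positive.

**Proof**: See Appendix A. $\blacksquare$

**Proposition 1. (Necessity)** Under Assumptions 1 and 2, every equilibrium outcome of every hierarchy is a totally positive communication equilibrium.

*A player randomizes only between neighboring lotteries, and no sequence of such randomizations can produce a negative minor.*

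**Proof**: Fix an equilibrium. Each message of player $k$ leads to a lottery over actions. Let $\Gamma_k$ be the set of these lotteries. The set $\Gamma_n$ consists of point masses, so it is totally positive.

Suppose $\Gamma_k$ is totally positive for some $k\ge1$. After any message, player $k$'s expected loss is a function $v$ of the action with $v''>0$, and she mixes over minimizers of $v$ in $\Gamma_k$. By Lemma 2, $\Gamma_{k-1}$ lies in the union of the edges of $\Gamma_k$ and is totally positive. By induction, $\Gamma_0$ is totally positive. The same argument applied to the sender shows that $\{p_\theta:\theta\in[0,1]\}$ is totally positive.

It remains to check that the mean of $p_\theta$ is nondecreasing in $\theta$. Let $\theta<\theta'$ and $h=s(\cdot,\theta')-s(\cdot,\theta)$, which is strictly decreasing. Adding the constraints (IC) of the two types gives $h(p_{\theta'})\le h(p_\theta)$. If $p_\theta$ had the larger mean, it would strictly dominate $p_{\theta'}$, which gives the opposite strict inequality. $\blacksquare$

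For the converse, call an outcome *nonsingular* if there are a partition of $[0,1]$ into intervals $S_1<\dots<S_N$ of positive length, actions $a_1<\dots<a_N$, and an invertible stochastic matrix $K$, such that each type in $S_i$ induces $a_j$ with probability $K_{ij}$.

**Lemma 3**: Fix a nonsingular, totally positive outcome. Suppose the sender reports the index of her interval and the receiver chooses $a_j$ after message $j$. Then there are finitely many intermediaries, with losses of the form $(a-y_k(\theta))^2$, and mutually optimal strategies for them that generate the outcome. Every message is on the path of play.

**Proof**: See Appendix A. $\blacksquare$

**Proposition 2. (Characterization)** Under Assumption 1, a nonsingular outcome arises in an equilibrium of some hierarchy satisfying Assumption 2 if and only if it is a totally positive communication equilibrium.

*Among nonsingular outcomes, total positivity is exactly what separates strategic intermediaries from a neutral mediator.*

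**Proof**: Necessity is Proposition 1. For sufficiency, use the profile of Lemma 3. The sender is optimizing by (IC), and the receiver by (OB) and convexity. $\blacksquare$

The ideal actions $y_k$ in this construction need not be monotone in the state. Nonsingularity can be dropped if the sender and the receiver tolerate small errors.

**Corollary 1**: Every totally positive communication equilibrium is a weak limit, in the joint law of state and action, of outcomes of hierarchies in which the intermediaries optimize exactly and the gains of the sender and the receiver from deviating tend to zero.

**Proof**: Divide $[0,1]$ into $N$ equal intervals $S_j$ with midpoints $a_j$, and set $K_{ij}=\Pr(a\in S_j\mid\theta\in S_i)$. Each minor of $K$ is an average of determinants from Definition 1, so it is nonnegative. By Whitney (1952), a square matrix with nonnegative minors is a limit of matrices with positive minors. After normalizing rows, we obtain a stochastic matrix with positive minors whose rows are within $1/N$ of those of $K$ in total variation. Apply Lemma 3 to it.

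We have moved states and actions by at most $1/N$ and probabilities by at most $1/N$. Since losses are Lipschitz on $[0,1]^2$, (IC) and (OB) bound the gain of each sender type, and the expected gain of the receiver, by $O(1/N)$. $\blacksquare$

## 4 Small Bias and the Value of a Hierarchy

Now let the sender's loss $s(a,\theta,b)$ depend smoothly on a bias $b\in[0,1]$, with Assumption 1 holding for each $b$.

**Assumption 3**: $s_a(\theta,\theta,0)=0$ for all $\theta$, and $s_{ab}<0$.

Normalize $r(\theta,\theta)=s(\theta,\theta,b)=0$. For an outcome, write

$$X=a-\theta,\qquad \Lambda=\mathbb E[r(a,\theta)],\qquad L(\theta)=\mathbb E[s(a,\theta,b)\mid\theta].$$

Define the infimum of the receiver's loss $\Lambda$ in three settings:

- $D(b)$, over equilibria of direct communication ($n=0$);
- $H(b)$, over all hierarchies satisfying Assumption 2 and all their equilibria;
- $M(b)$, over all communication equilibria.

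Then $M\le H\le D$. From now on, constants, including those in $O(\cdot)$, depend only on $f$, $r$ and $s$. They never depend on the hierarchy.

**Lemma 4**: Under Assumptions 1 and 3, there are constants $c,\kappa>0$ such that every communication equilibrium satisfies

$$\Lambda=cb+\kappa L(0)+O\big(\mathbb E|X|^3+b\,\mathbb E|X|+b^2\big), \tag{1}$$

and $L(0)\ge -O(b^2)$. If $\Lambda\le cb$, then also $\sup_\theta\mathbb E[X^2\mid\theta]=O(b)$.

**Lemma 5**: For small $b>0$, direct communication has an equilibrium with $L(0)\le0$ in which every interval of the partition has length $O(\sqrt b)$.

**Proof**: See Appendix B. $\blacksquare$

**Proposition 3. (No First-Order Gain)** Under Assumptions 1–3, as $b\to0$,

$$cb-O(b^{3/2})\le H(b)\le D(b)\le cb+O(b^{3/2}).$$

*To first order in the bias, the receiver does as well by listening to the sender himself as by appointing any chain of intermediaries.*

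**Proof**: The upper bound follows from (1) and Lemma 5.

For the lower bound, take an equilibrium outcome of any hierarchy. We may assume $\Lambda\le cb$. By Lemma 4 and Markov's inequality, there is a positive $h=O(\sqrt b)$ such that every type $\theta$ induces an action in $(\theta-h,\theta+h)$ with probability at least $3/4$.

Fix $\theta$ and $y\ge\theta$ with $y+2h\le1$. Set $\theta'=y+h$, $I_1=(y,y+2h)$ and $I_2=[y+2h,1]$. By Proposition 1,

$$p_\theta(I_2)\,p_{\theta'}(I_1)\le p_\theta(I_1)\,p_{\theta'}(I_2).$$

Since $p_{\theta'}(I_1)\ge3/4$ and $p_{\theta'}(I_2)\le1/4$, we get $p_\theta(I_2)\le p_\theta(I_1)/3$. Hence

$$p_\theta(a\ge y+2h)\le\tfrac14\,p_\theta(a>y),$$

which holds trivially when $y+2h>1$. Iterating gives $p_\theta(X>2jh)\le4^{-j}$ for all integers $j\ge0$. The mirror argument, with $\theta'=y-h$, gives $p_\theta(X<-2jh)\le4^{-j}$.

Thus $\mathbb E|X|=O(\sqrt b)$ and $\mathbb E|X|^3=O(b^{3/2})$. Now (1) and $L(0)\ge-O(b^2)$ give $\Lambda\ge cb-O(b^{3/2})$. $\blacksquare$

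## 5 Quadratic Losses

Let $r=X^2$ and $s=(X-b)^2-b^2$. Define

$$\varphi(\theta)=\tfrac13 f(\theta)^{-1/3}\int_\theta^1 f(t)^{1/3}dt,\qquad R(a,\theta)=\varphi(a)-\varphi(\theta)-\varphi'(\theta)(a-\theta).$$

Appendix B shows that (1) sharpens to

$$\Lambda=cb+\kappa L(0)+2\,\mathbb E[RX]+O(b\Lambda),\qquad c=\tfrac23\iint_{x<y}f(x)^{2/3}f(y)^{1/3}\,dx\,dy. \tag{2}$$

The function $\varphi$ solves $3\varphi'+\varphi f'/f=-1$ with $\varphi(1)=0$. If it is affine, then $\varphi'=\varphi'(1)=-1/3$, so $f'=0$. Thus, for a non-uniform prior, $\varphi''$ is nonzero somewhere.

**Proposition 4. (Strategic versus Neutral Mediation)** Suppose losses are quadratic and $f$ is not uniform. There are $\varepsilon,C>0$ such that, for all small $b>0$:

a. $|D(b)-cb|\le Cb^2$;

b. $cb-Cb^{3/2}\le H(b)\le cb-\varepsilon b^{3/2}$, and the upper bound is achieved with one intermediary whose loss is $(a-y(\theta))^2$ with $y'>0$;

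c. $M(b)\le(c-\varepsilon)b$.

*One intermediary achieves the same order of improvement as the best chain, and a neutral mediator achieves a larger order.*

**Proof**: We build outcomes from *blocks*. A block assigns lotteries to the types in an interval $[x,x']$ of length $w$. Write $\mu(x,x')=\mathbb E[\theta\mid x\le\theta\le x']$. We use three kinds.

- A *plain block* gives every type the action $\mu(x,x')$.
- A *split block* has a cutoff $z=x+3w/5$, an upper action $\mu(z,x')$, and a lower action $2(z+b)-\mu(z,x')$. Types below $z$ get the lower action. Types above $z$ get it with the probability that makes it equal to the conditional mean of the state, and otherwise get the upper action. The *mirrored* version has $z=x+2w/5$, lower action $\mu(x,z)$ and upper action $2(z+b)-\mu(x,z)$, with the roles of the two sides exchanged.
- A *jump block* gives every type a fixed action $a^*\in(0,1)$ with probability $\eta b$, and $\mu(x,x')$ otherwise.

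Rescale a split block to $[0,1]$ and let $w\to0$ and $b/w\to0$. The actions tend to $2/5$ and $4/5$, and the mixing probability tends to $3/8$. Therefore

$$\frac1{w^4}\int_x^{x'}\mathbb E[X^3\mid\theta]\,d\theta\ \to\ \int_0^{3/5}\big(\tfrac25-t\big)^3dt+\tfrac38\int_{3/5}^1\big(\tfrac25-t\big)^3dt=-\tfrac3{500}, \tag{3}$$

uniformly in $x$. For the mirrored version the limit is $+3/500$.

The following lemma, proved in Appendix C, joins blocks together.

*Lemma 6*: Fix a closed interval $J\subset(0,1)$ and one kind of special block: split, mirrored, or jump with $\eta>0$ small enough. For all small $b$ there is an outcome satisfying (IC), with $L(0)=-b^2$, that consists of blocks of length $O(\sqrt b)$. Blocks that start in $J$ are of the chosen kind and have length at least a positive constant times $\sqrt b$. All others are plain, except possibly the last. If it is not plain, the last block has two actions inside it, each equal to the conditional mean of the state. Its lower types get the lower action, and its upper types get a fixed lottery over the two.

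*Part a.* In a plain block the action is within $O(w^2)$ of the midpoint. Since $2RX=\varphi''(\theta)X^3+O(X^4)$, the block contributes $O(w^5)$ to $\mathbb E[RX]$. So $\mathbb E[RX]=O(b^2)$ in any direct equilibrium whose intervals have length $O(\sqrt b)$. This covers the equilibrium of Lemma 5 and, by Lemma 4, every direct equilibrium with $\Lambda\le cb$. Both bounds now follow from (2).

*Part b.* The lower bound is Proposition 3. For the upper bound, choose an interval $J$ of positive length on which $\varphi''\neq0$. Apply Lemma 6 with split blocks if $\varphi''>0$ on $J$, and with mirrored blocks otherwise. The outcome satisfies (IC) and (OB).

By (3), each special block contributes $-|\varphi''(x)|f(x)(3/500+o(1))w^4$ to $2\mathbb E[RX]$. These blocks have lengths of order $\sqrt b$ and total length $|J|+o(1)$. The remaining blocks contribute $O(b^2)$ in total. So (2) gives $\Lambda\le cb-\varepsilon b^{3/2}$.

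To implement this outcome, let the sender report her *cell*, meaning the interval of types who share her lottery. Each cell has either one action, or two actions that are adjacent among all the actions used. Let its *target* be that action, or the midpoint of the two. Targets increase strictly from cell to cell.

There is a smooth $y$ with $y'>0$ whose conditional mean on each cell is the target. Indeed, the vectors of conditional means of such functions form a convex set. Its closure contains the open set of strictly increasing vectors, as one sees by smoothing step functions. A convex set in a Euclidean space contains the interior of its closure, which proves the claim.

An intermediary with loss $(a-y(\theta))^2$ prefers the actions nearest to the target of the reported cell. She is therefore willing to recommend actions with the required probabilities. The sender and the receiver are optimizing by (IC) and (OB).

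*Part c.* Choose $a^*\in(0,1)$ with $\varphi''(a^*)\ne0$. For $\theta\ne a^*$ near $a^*$, the quantity $R(a^*,\theta)$ has the sign of $\varphi''(a^*)$, and it tends to zero as $\theta\to a^*$. Taking one side much closer to $a^*$ than the other, we find closed intervals $J_1<\{a^*\}<J_2$ of positive length in $(0,1)$ with

$$\max_{J_1}R(a^*,\cdot)<\min_{J_2}R(a^*,\cdot).$$

Let $B_i=\int_{J_i}|a^*-\theta|f\,d\theta$. Let $\bar R_i$ be the average of $R(a^*,\cdot)$ over $J_i$ with weight $|a^*-\theta|f$, so that $\bar R_1<\bar R_2$.

Let $p^i$ be the outcome of Lemma 6 with jump blocks on $J_i$, using the same $\eta$ for $i=1,2$. The contribution of jumps to $\mathbb E[X]$ is $\eta b(B_1+o(1))$ under $p^1$ and $-\eta b(B_2+o(1))$ under $p^2$. Mix $p^1$ and $p^2$ with the weights that cancel these contributions.

The mixture satisfies (IC), which is linear in the outcome. It satisfies (OB) because the jumps are now balanced and every other action is the mean of its block. Also $\Lambda=O(b)$ and $L(0)=-b^2$. In the absence of a jump $|X|=O(\sqrt b)$, so

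$$\mathbb E[RX]=\eta b\,\frac{B_1B_2}{B_1+B_2}\,(\bar R_1-\bar R_2)+o(b).$$

The claim follows from (2). $\blacksquare$

For the uniform prior, $H(b)=M(b)=b(1-b)/3$ when $0<b<1/2$ (Goltsman et al., 2009; Ivanov, 2010). Together with Proposition 4, this settles when the two institutions are equivalent at small biases.

**Corollary 2**: With quadratic losses, $H(b)=M(b)$ for all small $b$ if and only if $f$ is uniform. Otherwise $H(b)>M(b)$ for all small $b$, and

$$\frac{D(b)-H(b)}{D(b)-M(b)}=\Theta(\sqrt b).$$

## 6 Conclusion

A chain of intermediaries with concave payoffs can add randomness to communication, but only in a totally positive way. This rules out the rare, large mistakes from which a neutral mediator draws a first-order gain. With quadratic losses, the uniform prior is the one smooth positive prior under which such mistakes are of no use.

Some questions remain. We have determined the order of the best hierarchy's gain but not its coefficient, which may depend on the length of the chain. We also do not know whether the converse in Proposition 2 remains exact for singular outcomes with finitely many actions, or when every intermediary's ideal action must increase with the state.

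## Appendix A: Totally Positive Sets

**Proof of Lemma 1**: Suppose $q_2\notin[q_1,q_3]$. By separation and polynomial approximation, there is a polynomial $g$ with $g(q_2)>\max\{g(q_1),g(q_3)\}$. For small $t>0$, the function $v+tg$ is convex and is strictly larger at $q_2$ than at $q_1$ and $q_3$. Subtracting it from a suitable constant gives a concave $h$ with $h(q_1)>0$, $h(q_2)<0$ and $h(q_3)>0$.

Let $I_2$ be the interval $\{h>0\}$, and let $I_1$ and $I_3$ be the parts of $[0,1]$ to its left and right, possibly empty. Define $W_{ij}=\int_{I_j}|h|\,dq_i$. Approximating $|h|$ by step functions and expanding by multilinearity shows that all minors of $W$ are nonnegative.

Write $W_j$ for the columns. The vector $z=W_2-W_1-W_3$ has entries $h(q_i)$, with signs $(+,-,+)$, and

$$\det(z,W_2,W_3)=\det(W_1,W_2,z)=-\det W\le0.$$

Expand both determinants along $z$. Each is a combination of $2\times2$ minors of $W$ with strictly positive coefficients, so those minors vanish. Since $z_1>0$, we have $W_2\ne0$. Hence $W_1$, $W_3$ and $z$ are multiples of the nonnegative vector $W_2$. This contradicts the signs of $z$. $\blacksquare$

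**Proof of Lemma 2**: By Lemma 1, any two minimizers are the ends of an edge. In particular, all minimizers lie on one line, which is parametrized by the mean. A mixture of minimizers lies on this line, with a mean weakly between those of two minimizers. So it lies on an edge.

For the second claim, take finitely many lotteries on edges. List the ends of those edges as $q_1,\dots,q_m$, by increasing mean. By the definition of an edge, the chosen lotteries lie on the polygonal path through $q_1,\dots,q_m$, along which the mean is strictly increasing.

Insert them into the list one at a time. Each new lottery is a mixture of its two neighbors. A determinant that uses it is therefore a mixture of two determinants that use a neighbor in its place. Each of these is nonnegative by induction, or is zero because a row is repeated. So the list remains totally positive. $\blacksquare$

**Proof of Lemma 3**: The case $N=1$ is trivial, so let $N\ge2$. The Loewner–Whitney theorem states that an invertible matrix with nonnegative minors is a product of invertible nonnegative bidiagonal matrices (Whitney, 1952; Loewner, 1955). Write $K=B_1\cdots B_n$ in this way.

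Let $\Delta_k$ be the diagonal matrix of row sums of $B_{k+1}\cdots B_n$. Its diagonal is positive, and $\Delta_0=\Delta_n$ is the identity. The matrices $C_k=\Delta_{k-1}^{-1}B_k\Delta_k$ are stochastic, invertible and bidiagonal, and $K=C_1\cdots C_n$. Let intermediary $k$ use row $j$ of $C_k$ after receiving message $j$.

Her messages lead to the lotteries $q_1,\dots,q_N$ given by the rows of $C_{k+1}\cdots C_n$. These are linearly independent. Nonnegative bidiagonal matrices have nonnegative minors, so by the Cauchy–Binet formula the $q_i$ form a totally positive set with increasing means.

Row $j$ of $C_k$ is supported on some pair $\{i,i+1\}$. Since $q_i$ and $q_{i+1}$ have different means, there is $t_j$ for which $v(a)=(a-t_j)^2$ satisfies $v(q_i)=v(q_{i+1})$. These two lotteries minimize $v$. Otherwise Lemma 1 would make one of them a mixture of two other rows, contradicting independence.

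The matrix $C_1\cdots C_{k-1}$ is invertible. Hence she receives each message with positive probability, and her posteriors $\nu_1,\dots,\nu_N$ over states are linearly independent. So there is a polynomial $y_k$ with $\int y_k\,d\nu_j=t_j$ for every $j$. With loss $(a-y_k(\theta))^2$, her expected loss after message $j$ is $(a-t_j)^2$ plus a constant. Her strategy is therefore optimal. $\blacksquare$

## Appendix B: Small Bias

Define the smooth positive functions

$$\alpha(\theta)=\tfrac12s_{aa}(\theta,\theta,0),\quad \rho(\theta)=\tfrac12r_{aa}(\theta,\theta),\quad \beta(\theta)=-s_{ab}(\theta,\theta,0),\quad \omega=\alpha/\rho,$$

and let $e=|X|^3+b|X|+b^2$. Differentiating $s(\theta,\theta,b)=0$ and $s_a(\theta,\theta,0)=0$ gives $s_\theta=0$, $s_{\theta b}=\beta$ and $s_{a\theta}=-2\alpha$ at $(\theta,\theta,0)$. Taylor's theorem then yields, for a smooth function $\gamma(\theta)$,

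$$\begin{aligned} r&=\rho X^2+O(e), & r_a&=2\rho X+O(X^2),\\ s&=\alpha X^2+O(e), & s_\theta&=-\omega r_a+\gamma X^2+\beta b+O(e). \end{aligned} \tag{4}$$

By convexity and compactness, $r/X^2$ and $r_a/X$ lie between positive constants. Likewise, for some $c_1>0$,

$$s\ge 2c_1X^2-O(b|X|)\ge c_1X^2-O(b^2). \tag{5}$$

By (IC) and the envelope theorem, $L$ is Lipschitz, with $L'(\theta)=\mathbb E[s_\theta\mid\theta]$ almost everywhere.

**Proof of Lemma 4**: Let $\varphi$ solve the linear equation

$$\alpha\,\frac{(\varphi f)'}{f}+2\rho\,(\omega\varphi)'+\gamma\varphi=-\rho,\qquad\varphi(1)=0. \tag{6}$$

The coefficient of $\varphi'$ is $3\alpha>0$. An integrating factor shows that $\varphi$ is smooth, and positive on $[0,1)$. Set $c=\mathbb E[\beta\varphi]$ and $\kappa=\varphi(0)f(0)$. Integrating $(\varphi fL)'$ over $[0,1]$ gives

$$0=\kappa L(0)+\mathbb E[\varphi\, s_\theta]+\mathbb E\Big[\frac{(\varphi f)'}{f}\,s\Big]. \tag{7}$$

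Apply (OB) to $g=\omega\varphi$:

$$-\mathbb E[g(\theta)r_a]=\mathbb E[(g(a)-g(\theta))r_a]=\mathbb E[2\rho\, g'X^2]+O(\mathbb E e).$$

Substitute this and (4) into (7). By (6), the terms in $X^2$ add up to $-\mathbb E[\rho X^2]=-\Lambda+O(\mathbb Ee)$. This proves (1). The lower bound on $L(0)$ follows from (5).

Now suppose $\Lambda\le cb$. Then $\mathbb EX^2=O(b)$. As $|X|\le1$, also $\mathbb Ee=O(b)$, so (1) gives $L(0)=O(b)$.

Fix $x$ and let $g=(\omega/f)\mathbf 1_{[0,x]}$. By (4) and (OB),

$$L(x)-L(0)=\mathbb E\big[\mathbf 1_{\theta\le x}\,s_\theta/f(\theta)\big]=\mathbb E[(g(a)-g(\theta))\,r_a]+O(b).$$

Write $g(t)=(\omega/f)(\min\{t,x\})-(\omega/f)(x)\mathbf 1_{t>x}$. The first term is Lipschitz, uniformly in $x$, and contributes $O(\mathbb EX^2)$. The second is nonincreasing, and $r_a$ has the sign of $X$, so its contribution is at most zero. Thus $L(x)\le O(b)$ for every $x$, and (5) gives $\mathbb E[X^2\mid\theta=x]=O(b)$. $\blacksquare$

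**Proof of Lemma 5**: Chen, Kartik and Sobel (2008) show that the Crawford–Sobel game with an upward-biased sender has an equilibrium in which the lowest type does at least as well as if her type were known. Here this means $L(0)\le s(0,0,b)=0$.

Consider an interval $[x,x']$ of this equilibrium, with length $w$ and action $a$. We have $\int_x^{x'}r_af\,d\theta=0$. Since $f$ and $r_a/X$ lie between positive constants, $a-x$ is at least a constant times $w$. By (5), for small $b$,

$$w^2+b\le O\big(L(x)+b\big).$$

Since $\omega/f$ is Lipschitz, the same first-order condition gives $\int_x^{x'}\omega r_a\,d\theta=O(w^3)$. By (4), $L(x')-L(x)=O(w^3+bw)$. Hence

$$L(x')+b\le(1+O(w))\,(L(x)+b).$$

The lengths sum to one and $L(0)+b\le b$. So $L+b=O(b)$ at every cutoff, and every $w$ is $O(\sqrt b)$. $\blacksquare$

**Proof of (2)**: With quadratic losses, $\alpha=\rho=\omega=1$, $\beta=2$ and $\gamma=0$. Equation (6) becomes $(\varphi f)'/f=-1-2\varphi'$. Its solution is the function $\varphi$ of Section 5, and $c=2\mathbb E[\varphi]$ is the stated integral.

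Substitute $s=X^2-2bX$ and $s_\theta=2b-2X$ into (7). By (OB), $-\mathbb E[\varphi(\theta)X]=\mathbb E[\varphi'(\theta)X^2+RX]$. This gives the exact identity

$$\Lambda=cb+\kappa L(0)+2\,\mathbb E[RX]+2b\,\mathbb E[(1+2\varphi'(\theta))X].$$

By (OB) again, the last expectation equals $2\,\mathbb E[(\varphi'(\theta)-\varphi'(a))X]=O(\Lambda)$. $\blacksquare$

## Appendix C: Proof of Lemma 6

Let $\lambda(\theta)=\mathbb E[(X-b)^2\mid\theta]=L(\theta)+b^2$. In a split or mirrored block, the cutoff type is indifferent between the two actions, so $\lambda$ is continuous within every block. We add blocks from left to right, keeping $\lambda$ continuous. We start at $x=0$ with $\lambda(0)=0$.

We use repeatedly that $\mu(x,x')$ is at a distance of order $x'-x$ from both endpoints.

*Step 1: Adding a block.* Suppose we have reached $x$ with $\lambda(x)=u$. Assume, as the induction hypothesis, that

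$$\frac{bx}{2A}\le u\le 3bx\,e^{Ax}, \tag{8}$$

where the constant $A\ge1$ is fixed in Step 2. Take $\eta\le\min\{1/4,\ (\min J)/(16A)\}$. The endpoint $x'$ is chosen as follows.

- If $x\notin J$, add the plain block with $\mu(x,x')=x+b+\sqrt u$. Stop if no such $x'\le1$ exists.
- If $x\in J$ and jump blocks are used, choose $x'$ with
$$\mu(x,x')=x+b+\sqrt{\frac{u-\eta b\,(a^*-x-b)^2}{1-\eta b}}.$$
By (8), $4\eta b\le u/2$, so the fraction lies in $[u/2,2u]$.
- If $x\in J$ and split or mirrored blocks are used, consider $w\in[\sqrt u,3\sqrt u]$. By (8), $w$ is of order $\sqrt b$, so the block is well defined for small $b$. Its value of $\lambda(x)$ is continuous in $w$. Moreover, $\lambda(x)/w^2$ tends to $(2/5)^2=4/25$ in the split version, and to $\frac58(\frac15)^2+\frac38(\frac35)^2=4/25$ in the mirrored one. Since $4/25<1<36/25$, some such $w$ gives $\lambda(x)=u$.

The special blocks fit inside $[0,1]$ for small $b$, because $\max J<1$. Their lengths are of order $\sqrt b$. In all three cases $w\ge b$ and $w^2=O(u+b^2)$, with a constant independent of $A$ and $\eta$.

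*Step 2: Preserving (8).* Let $u'=\lambda(x')$. Differentiating $\lambda$ within the block gives

$$u'-u=2bw-2\int_x^{x'}\mathbb E[X\mid\theta]\,d\theta.$$

In a block without jumps, $\int_x^{x'}\mathbb E[X\mid\theta]f\,d\theta=0$ and $|X|\le w$. The unweighted integral is therefore $O(w^3)$. Jumps add at most $\eta bw\le bw/4$ to its absolute value. So, for a constant $A\ge1$ depending only on $f$, and for small $b$,

$$(1-Aw)\,u+bw\le u'\le(1+Aw)\,u+3bw.$$

For small $b$ we have $Aw\le1$, and these inequalities carry (8) from $x$ to $x'$.

*Step 3: The last block.* Since $w\ge b$, the process ends at some $x'\le1$. If $x'=1$, the construction is complete. Otherwise $\mu(x',1)<x'+b+\sqrt{u'}$, so $1-x'=O(\sqrt b)$. The preceding block $[x,x']$ is then plain. Let $\bar a$ be its action, so that $\sqrt{u'}=x'+b-\bar a$. Consider

$$G(z)=2(z+b)-\bar a-\mu(z,1).$$

The stopping condition says that $G(x')>0$. Also $G(x)<0$, because $x+b\le\bar a<\mu(x,1)$. Choose $z\in(x,x')$ with $G(z)=0$.

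Replace the block on $[x,x']$ by the following block on $[x,1]$. Types below $z$ get $\bar a$. Types above $z$ get $\bar a$ with probability $\pi$, and $\mu(z,1)$ otherwise. Since $\mu(x,z)<\bar a<\mu(x,1)$, some $\pi\in(0,1)$ makes the conditional mean of the state given $\bar a$ equal to $\bar a$. Type $z$ is indifferent between the two actions, and $\lambda(x)$ is unchanged.

*Step 4: Incentive compatibility.* The mean of each lottery lies strictly inside its block. For a jump block, this is because jumps move the mean by $O(b)$ while the length is of order $\sqrt b$. Within a two-action block, the upper types have the higher mean. So the means increase strictly from left to right.

The difference in a type's expected loss between two lotteries is affine in her type, and higher types favor the higher mean. Each boundary type is indifferent between the lotteries on her two sides. Hence every type weakly prefers her own lottery to all the others, which is (IC). $\blacksquare$
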